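\documentclass[10pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\iu {\sqrt{-1}}
\def\pbp {\partial\bar\partial}
\def\C {\mathbb C}
\def\CP {\mathbb C\mathrm P}
\def\Gr {\mathrm{Gr}}

\begin{document}
\title{Extremal K\"ahler submanifolds of complex Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a connected complex submanifold of $\C^N$ whose induced metric is extremal, for instance of constant scalar curvature, is an open subset of an affine subspace. The statement is local and holds in every dimension and codimension. It settles the flat case of a conjecture of Loi, Salis and Zuddas, and extends Umehara's theorem on Einstein submanifolds. As an application, the second fundamental form of an extremal K\"ahler submanifold of $\CP^N$ is bounded by a constant which depends only on $N$.
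\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A K\"ahler metric is extremal in the sense of Calabi (\cite{Cal82}) when the $(1,0)$-part of the gradient of its scalar curvature is a holomorphic vector field. This is a local condition. It holds for metrics of constant scalar curvature, and in particular for K\"ahler Einstein metrics. We call a complex submanifold of a K\"ahler manifold extremal when the metric it inherits has this property.

The question of which canonical metrics can be induced by a finite-dimensional complex space form grew out of Calabi's work on holomorphic isometries (\cite{Cal53}). Einstein submanifolds were classified in codimension one by Smyth and Chern (\cite{Smy67,Chern67}) and in codimension two by Tsukada (\cite{Tsu86}). Umehara (\cite{Ume87}) proved that in a flat or hyperbolic ambient space they are totally geodesic, whatever the codimension. For projective spaces see Hulin (\cite{Hul96,Hul00}) and the recent papers \cite{LC26,Sal26}. Loi, Salis and Zuddas (\cite[Conjecture 1]{LSZ21}) conjectured that the much weaker extremal condition is just as rigid: an extremal submanifold should be totally geodesic when the ambient curvature is nonpositive, and an open subset of a flag manifold when it is positive. They verified this for radial metrics. Li (\cite{Li23}) showed that extremal submanifolds of $\CP^N$ extend to complete immersed ones. Umehara's theorem has been extended to K\"ahler-Ricci solitons (\cite{LM21}), but to our knowledge the conjecture for $\C^N$ was open even for constant scalar curvature.

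Our main result is the flat case of the conjecture.

\begin{thm}\label{mthm}
Let $S$ be a connected complex submanifold of $\C^N$. If the induced K\"ahler metric is extremal, then $S$ is an open subset of an affine subspace. In particular, this holds if $S$ has constant scalar curvature.
\end{thm}

Neither completeness nor symmetry is assumed, so $\C^N$ can be replaced by any flat K\"ahler manifold. The finiteness of $N$ is necessary, since complex hyperbolic space embeds holomorphically and isometrically in $\ell^2$ (\cite{Cal53}).

We record two consequences. The first was proved by Di Scala (\cite{DS03}) for Einstein and for homogeneous K\"ahler metrics.

\begin{cor}\label{cor1}
\begin{enumerate}
\item A minimal isometric immersion of an extremal K\"ahler manifold into $\mathbb R^N$ is totally geodesic.
\item For every $N$ there is an $\varepsilon>0$ such that no complete immersed complex submanifold of $\C^N$ has scalar curvature everywhere in $[-1-\varepsilon,-1]$.
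\end{enumerate}
\end{cor}

Theorem \ref{mthm} also rules out curvature blow-up for extremal submanifolds of projective space.

\begin{thm}\label{thm2}
For every $N$ there is a constant $C(N)$ such that every $n$-dimensional extremal K\"ahler submanifold $(S,\omega_S)$ of $(\CP^N,\omega_{FS})$, closed or not, satisfies
\begin{equation*}
0\leq n(n+1)-{\textstyle\frac14}R(\omega_S)\leq C(N).
\end{equation*}
\end{thm}

The middle term is the squared norm of the second fundamental form. Theorem \ref{thm2} is all that we prove about the projective case. It does not decide whether the extensions constructed in \cite{Li23} are compact or homogeneous.

Let us describe the proof of Theorem \ref{mthm}. Umehara integrates the Einstein equation and finds a finite sum of squares of holomorphic functions on one side and an infinite one on the other. The scalar curvature equation has no such integral, and we use a different mechanism. A rescaling reduces the problem to constant scalar curvature. Following Hulin and Li (\cite{Hul96,Li23}), we use Calabi's rigidity theorem to view $S$ as a leaf of an algebraic foliation, which here is invariant under translations. We then polarize the equation and study pairs of tangent planes whose Hermitian pairing is degenerate. The equation forces the orthogonal projection of one leaf to the tangent planes of another to contract a divisor. The main step, Lemma \ref{inv}, shows that the contracted directions are translation symmetries of the image of this divisor, and a dimension count then gives a contradiction. The leaves need not be closed or algebraic, so we cannot integrate over them. Instead we use minimal algebraic subvarieties, together with the fact that contact of infinite order with a fixed analytic germ is an algebraic condition. This use of polarization is in the spirit of Webster's algebraicity theorem (\cite{Web77}).

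The paper is arranged as follows. Section \ref{prel} collects facts about graphs and about polarization. Section \ref{fol} constructs the foliation. In Section \ref{pf} we reduce Theorem \ref{mthm} to the case of constant scalar curvature and then treat that case. Section \ref{appl} contains the proofs of Corollary \ref{cor1} and Theorem \ref{thm2}.

\section{Preliminaries}\label{prel}

\subsection{Conventions}
We use the K\"ahler forms $\frac{\iu}{2}\pbp|x|^2$ on $\C^N$ and $\omega_{FS}=\frac{\iu}{2}\pbp\log|w|^2$ on $\CP^N$. Submanifolds are locally closed, $1\leq n<N$, and $B^n_r$ is the open ball of radius $r$ in $\C^n$. We write $\|\cdot\|$ for the operator norm.

On $\C^N$ we use the complex \emph{bilinear} pairing $x\cdot y=\sum_a x^ay^a$. For a subspace $P$ we put
\begin{equation*}
P^\perp=\{x\in\C^N\mid x\cdot y=0\text{ for all }y\in P\}.
\end{equation*}
If $\bar P$ is the complex conjugate of $P$, then $\bar P^\perp$ is the Hermitian orthogonal complement of $P$. Hence
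\begin{equation}\label{pos}
P\cap \bar P^\perp=0.
\end{equation}

Let $\Gr$ be the Grassmannian of $n$-planes in $\C^N$. A unitary identification $\C^N\simeq\C^n\oplus\C^{N-n}$ defines a \emph{standard chart} of $\Gr$, consisting of the graphs of linear maps $T:\C^n\to\C^{N-n}$. The graph of $T$ has the basis $v_i(T)=(e_i,Te_i)$, $i=1,\dots,n$.

We will often use the following consequence of the identity theorem. If a connected complex manifold is mapped holomorphically to an algebraic variety, then the Zariski closure of the image is irreducible, and it does not change when the manifold is replaced by a nonempty open subset.

\subsection{The second fundamental form of a graph}
For an $n$-dimensional complex submanifold of $\C^N$ with induced metric $(g_{i\bar j})$ and scalar curvature $R$, we set
\begin{equation}\label{sig}
\sigma=-{\textstyle\frac14}R=\sum_{i,j} g^{i\bar j}\frac{\partial^2\log\det(g_{k\bar l})}{\partial z^i\partial\bar z^j}.
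\end{equation}
By the Gauss equation, $\sigma$ is the squared norm of the second fundamental form. For a graph $(z,f(z))$ with $T=Df$, this reads
\begin{equation}\label{gauss}
\sigma=\sum_{i,j,k,l}g^{i\bar k}g^{j\bar l}\,f_{kl}^*(I+TT^*)^{-1}f_{ij}.
\end{equation}
A connected submanifold with $\sigma\equiv0$ is therefore open in an affine subspace. Moreover
\begin{equation}\label{est}
|D^2f|^2\leq 8\sigma\qquad\text{wherever }\|Df\|\leq1.
\end{equation}

The next lemma is the flat analogue of \cite[Lemma 4.7]{Li23}.

\begin{lem}\label{sos}
There are holomorphic polynomial maps $G$ and $\Xi$ such that every graph satisfies
\begin{equation*}
\sigma\,|G(Df)|^6=|D^2f|^2+|\Xi(Df,D^2f)|^2.
\end{equation*}
\end{lem}
\begin{proof}
Put $G(T)=v_1\wedge\cdots\wedge v_n$, so that $|G|^2=\det(g_{i\bar j})$. For $\alpha\in\C^n$ and $\nu\in\C^{N-n}$ define
\begin{equation*}
C(T)\alpha=\sum_i(-1)^{i-1}\alpha_i\,v_1\wedge\cdots\wedge\widehat{v_i}\wedge\cdots\wedge v_n,\qquad E(T)\nu=G(T)\wedge(0,\nu).
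\end{equation*}
By the cofactor formula, $|C\alpha|^2=|G|^2\sum g^{i\bar j}\alpha_i\bar\alpha_j$. Also $|E\nu|^2=|G|^2\nu^*(I+TT^*)^{-1}\nu$, since the last factor is the squared length of the normal part of $(0,\nu)$. So \eqref{gauss} gives
\begin{equation*}
\sigma|G|^6=|(C\otimes C\otimes E)D^2f|^2.
\end{equation*}
Up to sign, the components of $\alpha$ occur among those of $C\alpha$, and the components of $\nu$ occur among those of $E\nu$. Hence the components of $D^2f$ occur among those of $(C\otimes C\otimes E)D^2f$. Let $\Xi$ consist of the remaining ones.
\end{proof}

\begin{lem}\label{graph}
Let $\phi:M\to\C^N$ be a holomorphic immersion with $\phi(a)=0$ and with tangent plane $\C^n\oplus0$ at $a$. Suppose that the closed unit ball about $a$ in the induced metric is compact, and that $\sigma\leq2$ on it. Then $\phi$ maps a neighborhood of $a$ in this ball onto the graph of a holomorphic map $f:B^n_{1/4}\to\C^{N-n}$ with $f(0)=0$ and $\|Df\|\leq1$.
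\end{lem}
\begin{proof}
Lift the radial segments of $B^n_{1/4}$ to $M$ under the projection to $\C^n$, starting at $a$. As long as a lift stays in the unit ball and $\|Df\|\leq1$ along it, \eqref{est} gives $|D^2f|\leq4$. Hence $\|Df(z)\|\leq4|z|<1$, and the lift has length at most $\sqrt2|z|<1$. By compactness every segment lifts entirely, and the lifts define $f$.
\end{proof}

\subsection{Polarization and rigidity of holomorphic maps}
The following facts go back to Calabi (\cite{Cal53}).

\begin{lem}\label{rigid}
Let $M$ be a connected complex manifold and let $F_1,F_2:M\to\C^m$ be holomorphic.
\begin{enumerate}
\item A polynomial in $\zeta,\bar\zeta$ which vanishes on $F_1(M)$ vanishes on its complex Zariski closure.
\item If $|F_1|^2=|F_2|^2$, then $F_2=AF_1$ for a constant unitary matrix $A$.
\item If $F_1^*F_2$ is real-valued and the components of $F_1$ are linearly independent, then $F_2=AF_1$ for a constant Hermitian matrix $A$.
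\end{enumerate}
\end{lem}
\begin{proof}
Let $p(\zeta,\bar\zeta)$ be the polynomial in (1). The function $p(F_1(a),\overline{F_1(b)})$ is holomorphic in $a$, antiholomorphic in $b$ and zero for $a=b$, so it vanishes identically. Passing to the Zariski closure in each variable in turn proves (1). Parts (2) and (3) are in \cite[Lemma 2.6]{Li23}.
\end{proof}

\section{The algebraic foliation of an extremal submanifold}\label{fol}

We first determine the form of the scalar curvature, by the argument used for $\CP^N$ in \cite[Lemma 4.5]{Li23}.

\begin{lem}\label{ham}
Let $S\subset\C^N$ be a connected extremal submanifold which lies in no affine hyperplane. Then there are a Hermitian matrix $A$, a vector $b$ and a real number $c$ such that $\sigma$ is the restriction to $S$ of
\begin{equation}\label{poly}
p(x)=x^*Ax+x^*b+b^*x+c,
\end{equation}
and the vector field $x\mapsto Ax+b$ is tangent to $S$.
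\end{lem}
\begin{proof}
Let $F$ be the inclusion and let $X=\sum g^{i\bar j}\frac{\partial\sigma}{\partial\bar z^j}\frac{\partial}{\partial z^i}$. Since $X$ is holomorphic, $\bar\partial(F^*XF)=\bar\partial\sigma$. So $h=\sigma-F^*XF$ is holomorphic, and $(1,F)^*(h,XF)=\sigma$ is real-valued. By Lemma \ref{rigid}(3), $h=c+b^*F$ and $XF=b+AF$ with $A$ Hermitian and $c$ real.
\end{proof}

The \emph{Gauss lift} of an $n$-dimensional submanifold $S$ is $\{(x,T_xS)\mid x\in S\}\subset\C^N\times\Gr$. Its projection to $\Gr$ is the \emph{Gauss image} of $S$.

\begin{defn}
A \emph{Gauss system} is an irreducible closed algebraic subset $Z\subset\C^N\times\Gr$, together with a subbundle $\mathcal F\subset T(\C^N\times\Gr)|_Z$ of rank $n$, with the following property. Over each standard chart, $\mathcal F$ is spanned by polynomial vector fields
\begin{equation}\label{fields}
X_i=v_i(T)\frac{\partial}{\partial x}+Q_i(x,T)\frac{\partial}{\partial T},\qquad i=1,\dots,n,
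\end{equation}
which preserve the ideal of $Z$ and whose brackets vanish on $Z$.
\end{defn}

Although $Z$ may be singular, there is a smooth leaf through each of its points. Indeed, let $\varphi(z,q)$ be the image of $q$ under the time-one flow of $\sum z^iX_i$. This is holomorphic in $(z,q)$, and for each $q$ it is defined on a star-shaped neighborhood of $z=0$. For $q\in Z_{reg}$ we have
\begin{equation}\label{flow}
\varphi(z,q)\in Z,\qquad \frac{\partial\varphi}{\partial z^i}=X_i(\varphi),
\end{equation}
first for small $z$, because the $X_i$ commute on $Z_{reg}$, and then for all $z$ by the identity theorem. By continuity \eqref{flow} holds for every $q\in Z$.

Thus $z\mapsto\varphi(z,q)$ is the Gauss lift of a graph in $\C^N$ with $Df=T$ and $D^2f=(Q_1,\dots,Q_n)$. We call this graph the \emph{leaf} through $q$, and we identify it with its Gauss lift. By uniqueness for ordinary differential equations, a submanifold contained in $Z$ and tangent to $\mathcal F$ lies locally in a leaf. In particular the germ of a leaf does not depend on the chart.

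\begin{prop}\label{system}
Let $S\subset\C^N$ be a connected submanifold on which $\sigma$ is the restriction of a polynomial $p$ of the form \eqref{poly}.
\begin{enumerate}
\item The Zariski closure $Z$ of the Gauss lift of $S$ carries a Gauss system such that the germs of $S$ are germs of leaves, and $\sigma=p$ on every leaf.
\item If $p$ is constant and $Y$ is the Zariski closure of the Gauss image of $S$, then the same holds for $Z=\C^N\times Y$, and the system is invariant under translations.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a standard chart over which $Z$ is nonempty. The points of $S$ whose tangent planes lie in this chart form the complement $S^\circ$ of a proper analytic subset, so $S^\circ$ is connected. Locally $S^\circ$ is a graph, and $T=Df$ and $D^2f$ are well-defined holomorphic maps on $S^\circ$. Write $p=|l_1|^2-|l_2|^2$ with vector-valued affine maps $l_1,l_2$. By Lemma \ref{sos},
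\begin{equation*}
|D^2f|^2+|\Xi(T,D^2f)|^2+|l_2(x)\otimes G(T)^{\otimes3}|^2=|l_1(x)\otimes G(T)^{\otimes3}|^2.
\end{equation*}
By Lemma \ref{rigid}(2), $D^2f$ is a constant linear image of $l_1(x)\otimes G(T)^{\otimes 3}$. So $D^2f=Q(x,T)$ on $S^\circ$ for a polynomial map $Q=(Q_1,\dots,Q_n)$.

Along the Gauss lift of $S^\circ$, the vector fields \eqref{fields} are the coordinate fields $\partial/\partial z^i$. Hence they preserve the ideal of $Z$, and their brackets vanish on $Z$. The bundles obtained from two charts agree on a Zariski dense subset of their common domain, and therefore on all of it. Finally, the identity
\begin{equation*}
p(x)|G(T)|^6=|Q|^2+|\Xi(T,Q)|^2
\end{equation*}
extends to $Z$ by Lemma \ref{rigid}(1). It says that $\sigma=p$ on every leaf. This proves (1).

If $p$ is constant, take $l_1=\sqrt p$ and $l_2=0$. Then $Q$ depends only on $T$. All the identities above involve only $T$, so they extend from the Gauss image to $Y$. This proves (2).
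\end{proof}

\section{Proof of the main theorem}\label{pf}

The essential case of Theorem \ref{mthm} is the following one.

\begin{thm}\label{const}
There is no complex submanifold of $\C^N$ on which $\sigma$ is a positive constant.
\end{thm}

Its proof occupies Sections \ref{deg}--\ref{pfinv}. We first deduce Theorem \ref{mthm} from it.

\begin{cor}\label{limit}
Let $f_k:B^n_{1/4}\to\C^{N-n}$ be holomorphic maps with $f_k(0)=0$ and $\|Df_k\|\leq1$. Then the functions $\sigma$ of their graphs do not converge uniformly to $1$.
\end{cor}
\begin{proof}
Otherwise Montel's theorem and \eqref{gauss} give a limit graph with $\sigma\equiv1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mthm}]
Replace $\C^N$ by the affine span of $S$, and suppose that $n<N$ still holds. Let $p$ be as in Lemma \ref{ham} and $Z$ as in Proposition \ref{system}(1). If $p$ is constant on $S$, then $\sigma\equiv0$ by Theorem \ref{const} and $S$ is open in its span, a contradiction. So $Ax_0+b\neq0$ for some $x_0\in S$.

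Since $\Gr$ is projective, the image of $Z$ in $\C^N$ is the Zariski closure $\Sigma$ of $S$. Every point of $\Sigma$ lies on a leaf, so $p\geq0$ on $\Sigma$. The affine vector field $Ax+b$ preserves the ideal of $\Sigma$. Hence its trajectory $x(t)$, $t\in\mathbb R$, through $x_0$ stays in $\Sigma$. Put $a(t)=Ax(t)+b$. Then
\begin{equation*}
a(t)=e^{tA}a(0),\qquad \frac{d}{dt}p(x(t))=2|a(t)|^2.
\end{equation*}
As $p\geq0$ on $\Sigma$, the integral $\int_{-\infty}^0|a|^2dt$ is finite. So $a(0)$ is a sum of eigenvectors of $A$ with positive eigenvalues. It follows that $p(x(t))\to\infty$ as $t\to\infty$, and that
\begin{equation}\label{grad}
|a(t)|^2\leq2\|A\|\int_{-\infty}^t|a|^2\,dt\leq\|A\|\,p(x(t)).
\end{equation}

For large $k$ let $x_k=x(k)$ and $\lambda_k=p(x_k)^{1/2}$. Let $M_k$ be the leaf through a point $(x_k,P_k)\in Z$, taken in a standard chart in which $P_k=\C^n\oplus0$. At a point $\zeta$ of the rescaled leaf $\lambda_k(M_k-x_k)$ we have
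\begin{equation*}
\sigma=\lambda_k^{-2}p(x_k+\lambda_k^{-1}\zeta)=1+2\lambda_k^{-3}\mathrm{Re}\,(a(k)^*\zeta)+\lambda_k^{-4}\zeta^*A\zeta.
\end{equation*}
By \eqref{grad}, this tends to $1$ uniformly for $|\zeta|\leq1$.

Write the rescaled leaf as the graph of $f_k$. For large $k$, \eqref{est} gives $\|Df_k(z)\|\leq4|z|$ and $|(z,f_k(z))|\leq\sqrt2|z|$ along each radial segment of $B^n_{1/4}$, as far as $f_k$ is defined. So the trajectories which define the leaf remain bounded, and $f_k$ is defined on all of $B^n_{1/4}$. This contradicts Corollary \ref{limit}.
\end{proof}

\subsection{The degeneracy locus}\label{deg}
From now on we assume that Theorem \ref{const} fails for some $n$ and $N$. After rescaling, there are connected $n$-dimensional submanifolds of $\C^N$ with $\sigma\equiv1$. Among them choose $S$ so that the Zariski closure $Y$ of its Gauss image has the smallest possible dimension. Since $\sigma\neq0$, we have $\dim Y\geq1$.

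Consider the Gauss system on $Z=\C^N\times Y$ given by Proposition \ref{system}(2). All its leaves have $\sigma\equiv1$. By the choice of $S$,
\begin{equation}\label{dense}
\text{every nonempty open subset of every leaf has Zariski dense Gauss image in }Y.
\end{equation}
Complex conjugation gives a Gauss system on $\bar Z=\C^N\times\bar Y$ with the same properties.

We write points of $Z\times\bar Z$ as $(x,P,y,P')$. A \emph{product leaf} is a product $M\times M'$ of a leaf of $Z$ and a leaf of $\bar Z$. We identify its tangent space at $(x,P,y,P')$ with $P\oplus P'$. Let
\begin{equation*}
\Gamma:Z\times\bar Z\to Y\times\bar Y
\end{equation*}
be the projection. By \eqref{dense}, $\Gamma$ maps every nonempty open subset of a product leaf onto a Zariski dense set.

Given parametrizations $F(z)$ of $M$ and $F'(w)$ of $M'$, put
\begin{equation*}
g_{ij}=\frac{\partial F}{\partial z^i}\cdot\frac{\partial F'}{\partial w^j},\qquad H=\det(g_{ij}),
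\end{equation*}
and let $c^{ij}$ be the cofactor of $g_{ij}$.

\begin{lem}\label{twopt}
On every product leaf,
\begin{equation}\label{eq2}
\sum_{i,j}c^{ij}\Big(H\frac{\partial^2H}{\partial z^i\partial w^j}-\frac{\partial H}{\partial z^i}\frac{\partial H}{\partial w^j}\Big)=H^3.
\end{equation}
\end{lem}
\begin{proof}
Where $H\neq0$, the left side divided by $H^3$ is $\sum H^{-1}c^{ij}\partial_{z^i}\partial_{w^j}\log H$, which does not depend on the parametrizations. On $S\times\bar S$ it is a meromorphic function. By \eqref{sig} it equals $1$ on the maximally totally real submanifold $\{(x,\bar x)\}$, so it equals $1$ identically.

Over a pair of standard charts, $g_{ij}=v_i(T)\cdot v'_j(T')$, and the derivatives in \eqref{eq2} are computed by the vector fields \eqref{fields}. So \eqref{eq2} is a polynomial identity in $(T,T')$. It holds on the image of $S\times\bar S$, hence on $Y\times\bar Y$.
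\end{proof}

The function $H$ vanishes exactly over the \emph{degeneracy locus}
\begin{equation*}
D=\{(P,P')\in Y\times\bar Y\mid P\cap P'^\perp\neq0\}.
\end{equation*}
This algebraic set is proper by \eqref{pos}. It is nonempty, because its fibers over $\bar Y$ are hyperplane sections of $Y$ in the Pl\"ucker embedding.

\begin{defn}
A \emph{wall} is a connected smooth complex hypersurface $\Pi$ in an open subset of a product leaf such that $\Gamma(\Pi)\subset D$.
\end{defn}

Walls exist: on a product leaf through a point of $\Gamma^{-1}(D)$, the function $H$ has a zero, and it is not identically zero by \eqref{dense}. Choose a wall $\Pi_0$ for which the Zariski closure $V$ of $\Gamma(\Pi_0)$ has the smallest possible dimension. Then $V$ is irreducible, and
\begin{equation}\label{dense2}
\text{if $\Pi$ is a wall with $\Gamma(\Pi)\subset V$, then $\Gamma(\Pi)$ is Zariski dense in $V$.}
\end{equation}
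We do not claim that $V$ has codimension one in $Y\times\bar Y$.

\begin{lem}\label{wall}
\begin{enumerate}
\item The projections $V\to Y$ and $V\to\bar Y$ are dominant.
\item There is a nonempty Zariski open set $V_1\subset V_{reg}$ with the following properties. At each point of $\Gamma^{-1}(V_1)$, the vectors tangent both to the product leaf and to $\Gamma^{-1}(V_1)$ form a hyperplane $\mathcal E\subset P\oplus P'$, which depends only on $(P,P')$. These hyperplanes form an integrable algebraic subbundle of the tangent bundle of $\Gamma^{-1}(V_1)$, and its local leaves are walls.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\Pi_0\subset M\times M'$. Suppose that $\Pi_0\to M$ is nowhere a submersion. Then its general fiber has dimension $n$, so $\Pi_0$ contains the product of a point of $M$ with an open subset of $M'$. By \eqref{dense}, $\{P\}\times\bar Y\subset D$ for some $P\in Y$. This is impossible because $(P,\bar P)\notin D$. Hence the image of $\Pi_0$ contains an open subset of $M$, and $V\to Y$ is dominant by \eqref{dense}. The other projection is treated in the same way.

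(2) Over $V_{reg}$, the differential of $\Gamma$ along product leaves induces an algebraic bundle map from $P\oplus P'$ to the normal bundle of $V_{reg}$ in $\Gr\times\Gr$. By translation invariance it does not depend on $x$ and $y$. Its kernel is $\mathcal E$. Its rank is at most one on the Zariski dense set $\Gamma(\Pi_0)\cap V_{reg}$, hence everywhere. If the rank were identically zero, then $\Gamma^{-1}(V)$ would contain an open subset of a product leaf, contrary to \eqref{dense}. Let $V_1$ be the set where the rank is one.

Sections of $\mathcal E$ are those combinations of the commuting vector fields of the two Gauss systems which are tangent to $\Gamma^{-1}(V_1)$. Such combinations are closed under brackets, so $\mathcal E$ is integrable. Its local leaves have dimension $2n-1$ and lie in product leaves, so they are walls.
\end{proof}

For later use, note that near each point of $V_1$ there is a holomorphic function $\ell$ on $\Gr\times\Gr$ which vanishes on $V$ and for which $\ell\circ\Gamma$ has nonzero differential along product leaves. We call $\ell$ a \emph{transverse equation}. Near a point of $\Gamma^{-1}(V_1)$, the $\mathcal E$-leaf through that point is the zero set of $\ell\circ\Gamma$ in its product leaf.

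\subsection{Proof of Theorem \ref{const}}
For $(P,P')\in V_1$ define
\begin{equation*}
K=\{\xi\in P\cap P'^\perp\mid(\xi,0)\in\mathcal E\},\qquad K'=\{\eta\in P'\cap P^\perp\mid(0,\eta)\in\mathcal E\}.
\end{equation*}

\begin{lem}\label{contr}
Either $K\neq0$ at every point of $V_1$, or $K'\neq0$ at every point of $V_1$.
\end{lem}
\begin{proof}
Consider an $\mathcal E$-leaf, with reduced equation $t=0$ in its product leaf. Near a general point of it, $H=t^mh$ with $m\geq1$ and $h$ nowhere zero. Then
\begin{equation*}
HH_{z^iw^j}-H_{z^i}H_{w^j}=-m\,t^{2m-2}h^2\,t_{z^i}t_{w^j}+O(t^{2m-1}).
\end{equation*}
Since $3m\geq 2m-1$, equation \eqref{eq2} gives
\begin{equation}\label{char}
\sum_{i,j}c^{ij}t_{z^i}t_{w^j}=0\qquad\text{on }\{t=0\}.
\end{equation}

At a point where $(g_{ij})$ has corank at least two, $\dim(P\cap P'^\perp)\geq2$, and so $K\neq0$. At a point where the corank is one, $c^{ij}=\xi^i\eta^j$, where $\xi$ spans $P\cap P'^\perp$ and $\eta$ spans $P'\cap P^\perp$. Then \eqref{char} says that $dt(\xi,0)=0$ or $dt(0,\eta)=0$, that is, $K\neq0$ or $K'\neq0$.

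By \eqref{dense2}, the two Zariski closed subsets $\{K\neq0\}$ and $\{K'\neq0\}$ cover $V_1$. As $V_1$ is irreducible, one of them is $V_1$.
\end{proof}

Exchanging the roles of $S$ and $\bar S$ if necessary, we assume that $K\neq0$ on $V_1$. Let $V_2\subset V_1$ be the nonempty Zariski open set on which $\dim K$ is minimal. Define
\begin{equation*}
U=\sum_{(P,P')\in V_2}K(P,P')\subset\C^N,
\end{equation*}
and
\begin{equation*}
L(P,P')=\{\xi\in P\mid(\xi,0)\in\mathcal E\}+(U\cap P'^\perp),\qquad U_0=\bigcap_{(P,P')\in V_2}L(P,P').
\end{equation*}
The following lemma is the key step. It is proved in Section \ref{pfinv}.

\begin{lem}\label{inv}
$U\subset U_0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{const}]
Let $(P,P')\in V_2$. By Lemma \ref{inv}, every element of $U$ is the sum of a vector $\xi\in P$ and a vector in $U\cap P'^\perp$. Then $\xi\in U$ as well, so
\begin{equation*}
U=(U\cap P)+(U\cap P'^\perp).
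\end{equation*}
Both summands contain $K(P,P')\neq0$. Therefore
\begin{equation}\label{count}
\dim U<\dim(U\cap P)+\dim(U\cap P'^\perp).
\end{equation}

The first term on the right takes its minimum over $Y$ on a nonempty Zariski open subset of $Y$, and likewise the second term on $\bar Y$. By Lemma \ref{wall}(1), some point of $V_2$ realizes both minima. Hence \eqref{count} holds for \emph{all} $(P,P')\in Y\times\bar Y$. For $P'=\bar P$ it gives $P\cap\bar P^\perp\neq0$, which contradicts \eqref{pos}.
\end{proof}

\subsection{Proof of Lemma \ref{inv}}\label{pfinv}
Fix $(P_0,P_0')\in V_2$. We have to show that $K(P_0,P_0')\subset U_0$.

\smallskip
\noindent\emph{Step 1: a map of constant rank.}
Choose a standard chart containing $P_0'$. Let $v'_1,\dots,v'_n$ be the corresponding basis of $P'$, and let $w(y)\in\C^n$ be the first component of $y$. Over this chart define the regular map
\begin{equation*}
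\Theta(x,P,y,P')=\big(w(y),\,(x\cdot v'_j)_{j},\,x\bmod U\big)\in\C^n\oplus\C^n\oplus\C^N/U.
\end{equation*}
The first component of $d\Theta(\xi,\eta)$ vanishes only if $\eta=0$. Moreover $d\Theta(\xi,0)=\Lambda(\xi)$, where for any $e\in\C^N$ we put
\begin{equation*}
\Lambda(e)=\big(0,\,(e\cdot v'_j)_{j},\,e\bmod U\big).
\end{equation*}
The kernel of $\Lambda$ is $U\cap P'^\perp$. Since $K\subset U$ over $V_2$, the kernel of $d\Theta|_{\mathcal E}$ is $K\oplus0$ there. So $d\Theta|_{\mathcal E}$ has constant rank $\rho=2n-1-\dim K$ over $V_2$, and
\begin{equation}\label{meaning}
e\in L(P,P')\iff\Lambda(e)\in d\Theta(\mathcal E).
\end{equation}
This applies to every standard chart, and $d\Theta(\mathcal E)$ is an algebraic subbundle. Hence for fixed $e$, the condition $e\in L(P,P')$ is Zariski closed in $V_2$.

\smallskip
\noindent\emph{Step 2: an algebraic set.}
Let $q_0=(0,P_0,0,P_0')$. By the constant rank theorem, $\Theta$ maps the germ of the $\mathcal E$-leaf at $q_0$ onto the germ at $0$ of a $\rho$-dimensional complex submanifold $W$. Let $\Phi_1,\dots,\Phi_r$ be holomorphic equations of $W$ near $0$. Define $\mathcal A$ to be the set of pairs $(x,P)$ such that the point $q=(x,P,0,P_0')$ satisfies
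\begin{enumerate}[label=(\alph*)]
\item $(P,P_0')\in V_2$ and $\Theta(q)=0$;
\item $\Theta$ maps the germ of the $\mathcal E$-leaf at $q$ into $W$.
\end{enumerate}

Although $W$ may be transcendental, $\mathcal A$ is a locally closed algebraic set. Indeed, Zariski locally $\mathcal E$ has a frame of regular vector fields $E_1,\dots,E_{2n-1}$. Given (a), condition (b) says that all the derivatives
\begin{equation*}
E_{i_1}\cdots E_{i_k}(\Phi_\alpha\circ\Theta)(q)
\end{equation*}
vanish. Since $\Theta(q)=0$, the chain rule expresses each of them as a polynomial in the iterated derivatives of $\Theta$ along the $E_i$. These derivatives are regular functions, and the coefficients of the polynomial are constants determined by the Taylor series of $\Phi_\alpha$ at $0$.

Consider the fiber of $\Theta$ through $q_0$ in its $\mathcal E$-leaf. Near $q_0$ it is a connected manifold, with tangent space $K(P_0,P_0')\oplus0$ at $q_0$. On this fiber $w=0$, so $(y,P')=(0,P_0')$, and its points satisfy (a) and (b). Thus it suffices to prove that \emph{the map $\mathcal A\to\C^N/U_0$, $(x,P)\mapsto x\bmod U_0$, has finite image}. For then $x\bmod U_0$ is constant on the fiber, which gives $K(P_0,P_0')\subset U_0$.

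Suppose that the image is infinite. Then $\mathcal A$ contains an irreducible algebraic curve on which $x\bmod U_0$ is not constant, and this map has a pole on the smooth projective model of the curve. A local parameter $s$ at the pole gives an arc
\begin{equation*}
(u(s),P(s))\in\mathcal A,\qquad s\in\Delta\setminus\{0\},
\end{equation*}
where $\Delta$ is a small disc. Here $P:\Delta\to Y$ is holomorphic because $Y$ is projective, $u$ is meromorphic, and $u\bmod U_0$ has a pole at $0$.

\smallskip
\noindent\emph{Step 3: a wall in the limit leaf.}
Let $F(s,\cdot)$ parametrize the leaf through $(0,P(s))$ by the flow \eqref{flow}, in a standard chart containing $P(0)$. Let $F'(w)$ parametrize the leaf of $\bar Z$ through $(0,P_0')$ in the chart of Step 1. After shrinking $\Delta$, both maps are holomorphic on $\Omega=\Delta\times B^n_\delta\times B^n_\delta$ for some $\delta>0$. Let $\gamma(s,z,w)\in Y\times\bar Y$ be the corresponding pair of tangent planes, and consider the analytic set
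\begin{equation*}
\mathcal N=\gamma^{-1}(V)\subset\Omega.
\end{equation*}

Fix $s_1\neq0$, and let $\ell$ be a transverse equation at $(P(s_1),P_0')\in V_2$. In a suitable neighborhood of $(s_1,0,0)$, the set $\{\ell\circ\gamma=0\}$ is a smooth hypersurface on which $s$ is a submersion with connected fibers. Each fiber contains $(s,0,0)$ and coincides near that point with an $\mathcal E$-leaf. By the identity theorem each fiber lies in $\mathcal N$. So $\mathcal N=\{\ell\circ\gamma=0\}$ near $(s_1,0,0)$.

Let $\mathcal N_0$ be the irreducible component of $\mathcal N$ through $(s_1,0,0)$. It has dimension $2n$, and $s$ is not constant on it. It contains an open part of the axis $\Delta\times\{0\}\times\{0\}$, hence the whole axis. Therefore $\mathcal N_0\cap\{s=0\}$ is nonempty and has pure dimension $2n-1$. The components of its regular part are walls which $\gamma$ maps into $V$. By \eqref{dense2}, there is a point $o\in\mathcal N_0\cap\{s=0\}$ with $\gamma(o)\in V_2$.

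Near $o$, the set $\mathcal N_0$ is contained in the smooth hypersurface defined by a transverse equation at $\gamma(o)$. It has the same dimension, so it equals this hypersurface. Hence $o$ has a neighborhood $\mathcal O$ in $\mathcal N_0$ which is smooth, on which $s$ is a submersion, and which satisfies $\gamma(\mathcal O)\subset V_2$. The fibers of $s$ in $\mathcal O$ are $\mathcal E$-leaves.

\smallskip
\noindent\emph{Step 4: the pole produces a new symmetry.}
Write $F'_j=\partial F'/\partial w^j$, which is the vector $v'_j$ at $F'(w)$. Define
\begin{align*}
\Theta_0(s,z,w)&=\big(w,\,(F\cdot F'_j)_j,\,F\bmod U\big),\\
\Theta_1(s,z,w)&=\big(w,\,((F+u(s))\cdot F'_j)_j,\,(F+u(s))\bmod U\big).
\end{align*}
The map $\Theta_0$ is holomorphic on $\Omega$, and $\Theta_1$ is holomorphic for $s\neq0$.

By translation invariance, $F(s,\cdot)+u(s)$ parametrizes the leaf through $(u(s),P(s))$. Since this point belongs to $\mathcal A$, we have $\Theta_1(s,0,0)=0$, and the functions $\Phi_\alpha\circ\Theta_1$ vanish on each fiber of $s$ in $\mathcal N_0$ near $(s_1,0,0)$. So $\Theta_1$ maps a neighborhood of $(s_1,0,0)$ in $\mathcal N_0$ into $W$. As $\mathcal N_0$ is irreducible, $d\Theta_1$ has rank at most $\rho$ on the whole regular part of $\mathcal N_0\setminus\{s=0\}$. Now
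\begin{equation*}
d\Theta_1=d\Theta_0+\Lambda(\dot u(s))\,ds+\big(0,(u(s)\cdot dF'_j)_j,0\big),\qquad \dot u=\frac{du}{ds}.
\end{equation*}
The last term is a linear function of the first component $dw$, so omitting it does not change the rank. Thus
\begin{equation}\label{rank}
\mathrm{rank}\big(d\Theta_0+\Lambda(\dot u(s))\,ds\big)\leq\rho\qquad\text{on }\mathcal O\setminus\{s=0\}.
\end{equation}

By Step 1, the restriction of $d\Theta_0$ to $\ker ds$ has rank exactly $\rho$ at every point of $\mathcal O$, including the points with $s=0$. Its image is a holomorphic subbundle $\mathcal T$ of the trivial bundle over $\mathcal O$. Shrinking $\mathcal O$, choose a holomorphic vector field $\tau$ on it with $ds(\tau)=1$. Then \eqref{rank} gives
\begin{equation*}
\Lambda(\dot u(s))\equiv-d\Theta_0(\tau)\pmod{\mathcal T}\qquad\text{for }s\neq0.
\end{equation*}
The right side is holomorphic across $s=0$.

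On the other hand, $u\bmod U_0$ has a pole. So
\begin{equation*}
\dot u(s)\equiv s^{-k}(e+O(s))\pmod{U_0}
\end{equation*}
for some $k\geq2$ and some $e\notin U_0$. By \eqref{meaning}, $\Lambda(U_0)\subset\mathcal T$. Multiplying by $s^k$ and letting $s\to0$, we obtain $\Lambda(e)\in\mathcal T$ on $\mathcal O\cap\{s=0\}$.

By \eqref{meaning} again, $e\in L(P,P')$ for all $(P,P')$ in the image of a wall. This image is Zariski dense in $V$ by \eqref{dense2}, and the condition is Zariski closed in $V_2$. Hence $e\in U_0$, which is a contradiction. This proves Lemma \ref{inv}, and with it Theorems \ref{const} and \ref{mthm}. \qed

\section{Applications}\label{appl}

\subsection{Proof of Corollary \ref{cor1}}
(1) By a theorem of Dajczer and Rodr\'iguez (\cite{DR86}), a minimal isometric immersion $\psi$ of a K\"ahler manifold into $\mathbb R^N$ is pluriharmonic. Locally we may therefore write $\psi=(F+\bar F)/\sqrt2$ with $F$ holomorphic into $\C^N$. The metric is
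\begin{equation*}
d\psi\cdot d\psi=|dF|^2+\mathrm{Re}\,(dF\cdot dF).
\end{equation*}
It is Hermitian, so the last term vanishes and $F$ is an isometric immersion. By Theorem \ref{mthm} the metric is flat. By the Gauss equation, a minimal immersion into $\mathbb R^N$ with zero scalar curvature is totally geodesic.

(2) If the statement fails, then after rescaling there are complete immersed submanifolds $M_k$ of $\C^N$, which we may take of one dimension, with $\sigma\to1$ uniformly. After moving them by unitary motions, Lemma \ref{graph} gives graphs which contradict Corollary \ref{limit}. \qed

\subsection{Proof of Theorem \ref{thm2}}
For a submanifold of $\CP^N$ put $\sigma_{FS}=n(n+1)-\frac14R$. This is the squared norm of the second fundamental form, with the same normalization as in \eqref{gauss}. In particular $\sigma_{FS}\geq0$.

We use the following results of Li (\cite[Theorem 1.3, Lemmas 4.1 and 5.1]{Li23}). A connected extremal submanifold of $\CP^N$ which lies in no hyperplane extends to a holomorphic immersion $\phi:M\to\CP^N$ with complete induced metric. There is a Hermitian matrix $A$ with
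\begin{equation*}
\sigma_{FS}=\frac{w^*Aw}{|w|^2}\circ\phi,
\end{equation*}
and $\phi(M)$ meets the projectivized eigenspaces of the smallest and of the largest eigenvalue of $A$. Consequently $0\leq A\leq\mu I$, where $\mu=\max_M\sigma_{FS}$.

Suppose that no bound $C(N)$ exists. Replacing $\CP^N$ by the linear spans of the submanifolds and passing to a subsequence, we obtain such immersions $\phi_k:M_k\to\CP^N$, with $n<N$ fixed and $\mu_k\to\infty$. After a unitary transformation, $(1,0,\dots,0)$ is an eigenvector of $A_k$ with eigenvalue $\mu_k$, and $\phi_k(a_k)=[1,0,\dots,0]$ for some $a_k\in M_k$. We may also assume that the tangent plane at $a_k$ is $\C^n\oplus0$. In the coordinates $\zeta\mapsto[1,\mu_k^{-1/2}\zeta]$, the inequalities $0\leq A_k\leq\mu_kI$ give
\begin{equation*}
\frac{1}{1+\mu_k^{-1}|\zeta|^2}\leq\mu_k^{-1}\sigma_{FS}\leq1.
\end{equation*}

The middle term is the squared norm of the second fundamental form for the ambient metric $\mu_k\omega_{FS}$. In these coordinates, $\mu_k\omega_{FS}$ converges smoothly to the Euclidean metric on $\{|\zeta|\leq2\}$. Hence the Euclidean quantity $\sigma$ tends to $1$ uniformly on the part of $M_k$ over $\{|\zeta|\leq2\}$. Since $M_k$ is complete, the closed unit ball about $a_k$ in the metric induced by the Euclidean one is compact for large $k$. Lemma \ref{graph} now gives graphs which contradict Corollary \ref{limit}. \qed

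\end{document}
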